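\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hod}{\mathrm{Hod}}

\numberwithin{equation}{section}

\begin{document}

\title{On six families of K3 surfaces with real multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof for all six of van Geemen and Sch\"utt's explicit families of K3 surfaces
with real multiplication. It rests on a linear relation between three $2$-forms and a dimension count,
and needs no computer calculation.
\end{abstract}


\maketitle

\section{Introduction}

The rational transcendental cohomology $T_X\subset H^2(X,\QQ)$ of a complex projective K3 surface $X$
has dimension $22-\rho$, where $\rho$ is the Picard number.
Its Hodge endomorphisms form a number field $E_X=\End_{\Hod}(T_X)$.
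One speaks of real multiplication (RM) when this field is totally real and larger than $\QQ$.
The fields that occur are now known, by work of Bayer-Fluckiger, van Geemen and Sch\"utt \cite{BGS},
but equations are much harder to come by.
The first ones are due to Elsenhans and Jahnel \cite{EJ}.
Van Geemen and Sch\"utt \cite{GS} then found four large families by means of dihedral covers,
and two more by means of isogenies.

We reprove their two main theorems, \cite[Theorems 1.1 and 1.2]{GS}, by a single argument.
Put $\zeta_n=e^{2\pi i/n}$ and $F_n=\QQ(\zeta_n+\zeta_n^{-1})$, so that
$F_5=\QQ(\sqrt5)$, $F_8=\QQ(\sqrt2)$ and $F_{12}=\QQ(\sqrt3)$.

\subsection{Theorem (van Geemen--Sch\"utt)}
\label{thm}
For each $n$ in the table below, the family of K3 surfaces in \S\ref{ss:families} has $k$ moduli,
and its very general member $X$ has Picard number $\rho$ and $E_X=F_n$.
$$
\begin{array}{c|cccc|cc}
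n&5&7&9&11&8&12\\ \hline
k&7&3&2&2&4&3\\
\rho&2&4&10&2&10&10
\end{array}
$$
The surfaces have degree two for $n=5$ and are elliptic otherwise.

\medskip

The first four columns are \cite[Theorem 1.1]{GS} and the last two are \cite[Theorem 1.2]{GS}.
The first four families are defined by Dickson polynomials. We observe that, after a substitution,
the other two are as well. In all six cases the action of $F_n$ then comes from the identity
$$
u_1+u_{-1}=(\zeta_n+\zeta_n^{-1})\,u_0,\qquad\text{where}\quad u_j=\zeta_n^jv+\zeta_n^{-j}a/v .
$$
The rest is the elementary inequality of Lemma \ref{lem:dim}, used twice.
On the subfamily $a=0$ it bounds the Picard number from above,
and on the whole family it leaves no room for a field larger than $F_n$.

\subsection{Comment}
The proof in \cite{GS} studies a dihedral group action on the cohomology of an auxiliary surface,
with separate adaptations for $n=5$ and $n=9$. It takes Picard lattices from the classification of
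non-symplectic automorphisms. For $n=8,12$ it uses explicit isogenies instead, and for $n=12$ it obtains $\rho$
from a machine computation of a zeta function in characteristic $7$. None of these steps is needed here,
and we use no result of \cite{GS}.
Our tools are the Torelli theorem, the simultaneous resolution of rational double points,
and the basic theory of elliptic surfaces.

Several ideas are borrowed. For curves, RM from Dickson polynomials goes back to
Tautz, Top and Verberkmoes \cite{TTV}, and it is standard to identify a correspondence by its action
on differentials, see for instance \cite{Smith}. For odd $n$ our correspondence is that of \cite[\S4.8]{GS}.
Bounding the number of moduli by the dimension of an eigenspace, and thereby excluding larger fields,
is done in \cite{vG} and \cite{GS}. The algebraic classes that we use for $n=8,9,12$ are those of \cite{GS},
and so are the subfamilies $a=0$ for $n\neq12$.
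The Dickson form of the two isogeny families, and the subfamily $a=0$ for $n=12$ which replaces the
computation, appear to be new. The abstract existence results of \cite[\S3]{GS} and \cite{BGS} are a separate matter,
which we do not treat.

\section{Hodge structures and moduli}

\subsection{The endomorphism field}
\label{ss:field}
Let $\omega$ be a non-zero regular $2$-form on $X$. By the Lefschetz $(1,1)$-theorem, $T_X$ is the smallest
subspace of $H^2(X,\QQ)$ whose complexification contains $\omega$.
Hence every Hodge endomorphism of $H^2(X,\QQ)$ preserves $T_X$, and an element of $E_X$ which kills $\omega$ is zero.
As in \cite{Zarhin}, the action on $\omega$ thus embeds $E_X$ in $\CC$, and we regard $E_X$ as a subfield of $\CC$.

\subsection{Lemma}
\label{lem:corr}
Let $Y$ be an irreducible surface and let $\pi,\pi_1,\ldots,\pi_q:Y\dashrightarrow X$ be dominant rational maps.
If $\sum_j\pi_j^*\omega=\lambda\,\pi^*\omega$ with $\lambda\in\CC$, then $\lambda\in E_X$.

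\subsection{Proof}
Replace $Y$ by a smooth projective model on which all the maps are morphisms. As $\pi_*\pi^*=\deg\pi$,
the Hodge endomorphism $(\deg\pi)^{-1}\sum_j\pi_*\pi_j^*$ of $H^2(X,\QQ)$ multiplies $\omega$ by $\lambda$.
\qed

\subsection{Families}
\label{ss:effective}
Consider a flat projective family of surfaces over a smooth irreducible variety $B$.
Assume that the fibres have at most rational double points and that their minimal resolutions $X_b$ are K3 surfaces.
We write $\omega_b,T_b,E_b$ for the objects attached to $X_b$.
The family is called \emph{effective} if each isomorphism class occurs for at most countably many $b$.
It then has $\dim B$ moduli.

\subsection{Lemma}
\label{lem:dim}
Let $d$ be the maximum of $\dim T_b$ over $B$. For very general $b$ one has $\dim T_b=d$ and,
if the family is effective,
$$
(\dim B+1)\,[E_b:\QQ]\,\leq\, d .
$$

\subsection{Proof}
By Brieskorn's theorem on simultaneous resolution (see \cite{Artin}), each point of $B$ has an analytic neighbourhood
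with an irreducible finite cover $U$ over which the $X_b$ form a smooth family.
After shrinking, we can identify all the $H^2(X_b,\ZZ)$, $b\in U$, with one lattice $\Lambda$.

Only countably many subspaces $V\subset\Lambda_\CC$ are eigenspaces of an endomorphism of a subspace of $\Lambda_\QQ$.
Each gives a closed analytic subset $\{b:\omega_b\in V\}$ of $U$. Choose $b$ outside all those subsets which
differ from $U$. Then any such $V$ containing $\omega_b$ contains $\omega_{b'}$ for all $b'\in U$.

Taking $V=T_b\otimes\CC$ gives $T_{b'}\subset T_b$. So the very general value of $\dim T_b$ on $U$ is its maximum on $U$.
As $B$ is connected, this value is the same for all neighbourhoods, and hence equals $d$.

Next let $V\ni\omega_b$ be an eigenspace of a primitive element of $E_b$. The characteristic polynomial of that element
is a power of its minimal polynomial, so $\dim V=d/[E_b:\QQ]$.
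By the Torelli theorem \cite[Ch.\ 7]{Huybrechts}, K3 surfaces with the same period are isomorphic.
For an effective family the period map $U\to\PP(V)$ therefore has countable fibres, and $\dim B\leq\dim V-1$.
\qed

\section{Dickson polynomials and the six families}

\subsection{Dickson polynomials}
The Dickson polynomial $p_{m,a}(u)=u^m-mau^{m-2}+\cdots$ is defined by
\begin{equation}
\label{eq:Dickson}
p_{m,a}(v+a/v)=v^m+(a/v)^m .
\end{equation}
It satisfies $p_{m,\nu^2a}(\nu u)=\nu^mp_{m,a}(u)$, so it is odd in $u$ when $m$ is odd. We shall need
$$
p_{4,a}=u^4-4au^2+2a^2,\qquad p_{6,a}=u^2(u^2-3a)^2-2a^3,\qquad p_{9,a}=p_{3,a^3}\circ p_{3,a}.
$$

\subsection{The families}
\label{ss:families}
For odd $n$, the families of \cite[\S5]{GS} have the affine equation
\begin{equation}
\label{eq:odd}
y^2=f(x)+g(x)\,p_{n,a}(t).
\end{equation}
For $n=5$ these are double planes, with $\deg f=6$, $g=1$ and $a\in\CC[x]$ of degree at most $2$.
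For $n=7,9,11$ they are elliptic surfaces over $\PP^1_t$, with $a\in\CC$ and $f$ a monic cubic without quadratic term.
Here $g$ is linear for $n=7$ and constant for $n=9,11$.

For $n=8$ and $n=12$, the families of \cite[Propositions 6.2 and 7.2]{GS} are
$$
y^2=x\big(x^2+2Ax+\tfrac12A^2+P\big)\qquad\text{and}\qquad y^2=x^3+27A\,(x+2A-4Q)^2 .
$$
Here $A,P\in\CC[t]$ are odd, of degrees at most $3$ and $7$, and $Q\in\CC[t]$ is even, of degree at most $4$.
Put $A=-2a$, $P=f$ in the first equation. Put $A=a^2g/3$, $4Q=f/(3a)$ with $a\in\CC^\times$ in the second.
They become
\begin{align}
\label{eq:8}
y^2&=x\,(x^2-4ax+2a^2+f) &&(n=8),\\
\label{eq:12}
y^2&=x^3+g\,(h-3ax)^2,\quad h:=f-2a^3g &&(n=12).
\end{align}
Equation \eqref{eq:12} still makes sense for $a=0$, and from now on we allow this value.

\subsection{Normal forms}
\label{ss:normal}
Rescaling $x,y,t$, after a translation of $x$ if $n=5$, brings the general member of each family
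into the following form.
$$
\begin{array}{c|l|l|l|c|c}
n&f&g&a&k&r\\ \hline
5&x^6+c_4x^4+\cdots+c_1x+1&1&a_2x^2+a_1x+a_0&7&4\\
7&x^3+c_1x+1&x+c_2&a_0&3&2\\
9,\,11&x^3+c_1x+1&1&a_0&2&1\\
8&t^7+c_2t^5+c_1t^3+t&1&a_3t^3+a_1t&4&2\\
12&t^4+c_2t^2+c_1&t^3+t&a_0&3&2
\end{array}
$$
(For $n=12$, first rescale $t$ so that $A=\gamma g$ and $4Q=\delta f$, with $\gamma,\delta\in\CC^\times$ and $f,g$ as shown.
Rescaling $x,y$ multiplies $\gamma$ and $\delta$ by a common factor, so we can take $a^3=\gamma/\delta$.)
In the table, $k$ counts all the parameters $a_j,c_j$, and $r$ counts the $c_j$ alone.

Let $B\subset\CC^k$ be the Zariski open set on which the branch sextic is smooth ($n=5$), or on which the
Weierstrass model has at most rational double points ($n\neq5$). For a model $y^2=x^3+\alpha x+\beta$, with
$\alpha,\beta$ viewed as binary forms of degrees $8,12$, this means that the discriminant is not identically zero
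and that no point of $\PP^1$ has $\mathrm{ord}\,\alpha\geq4$ and $\mathrm{ord}\,\beta\geq6$ (see \cite[Ch.\ 5]{SS}).
We obtain a family of K3 surfaces $X_b$ as in \S\ref{ss:effective}, with $\omega=dx\wedge dt/y$.

Let $B_0\subset B$ be the locus $a=0$. It contains the origin if $n\neq12$, and the point with $f=t^4+1$ if $n=12$.
So $B_0$ is a non-empty Zariski open subset of $\CC^r$.

\subsection{Proposition}
\label{prop:RM}
One has $F_n\subset E_b$ for all $b\in B$, and $\QQ(\zeta_n)\subset E_b$ for all $b\in B_0$.

\subsection{Proof}
Let $m=n$ for odd $n$ and $m=n/2$ for even $n$. Write $s$ for the variable on which $f,g,a$ depend, and consider
$$
S:\quad w^2=f(s)+g(s)\,p_{m,a(s)}(u),\qquad \eta=du\wedge ds/w .
$$
The formulas for $p_{4,a}$ and $p_{6,a}$ show that there is a rational map $S\dashrightarrow X_b$ given by
$$
(x,y,t)=\begin{cases}
(s,\;w,\;u)& n\text{ odd},\\
(u^2,\;uw,\;s)& n=8,\\
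(h/u^2,\;hw/u^3,\;s)& n=12.
\end{cases}
$$
It pulls $\omega$ back to $-\eta$, $2\eta$ and $-2\eta$ respectively.

Let $Y$ be an irreducible component of the surface $w^2=f+g\cdot(v^m+(a/v)^m)$, with coordinates $s,v,w$.
Put $\zeta=\zeta_n$ and $u_j=\zeta^jv+\zeta^{-j}a/v$. As $\zeta^m=\pm1$, equation \eqref{eq:Dickson} gives
$$
p_{m,a}(u_j)=\zeta^{jm}\big(v^m+(a/v)^m\big).
$$
Hence we have three rational maps from $Y$ to $S$. In the coordinates $(s,u,w)$ they are
$$
\pi_0=(s,u_0,w),\qquad
\pi_{\pm1}=\begin{cases}
(s,\;u_{\pm1},\;w)& n\text{ odd},\\
(-s,\;iu_{\pm1},\;-iw)& n=8,\\
(-s,\;u_{\pm1},\;-w)& n=12.
\end{cases}
$$
For $n=8$ this uses that $f$ and $a$ are odd and that $p_{4,-a}(iu)=p_{4,a}(u)$.
For $n=12$ it uses that $f$ is even and $g$ is odd.
In every case $\pi_j^*\eta=du_j\wedge ds/w$. This form is non-zero, so the composite maps $Y\dashrightarrow X_b$ are dominant.
Since $u_1+u_{-1}=(\zeta+\zeta^{-1})u_0$, we get
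$$
\pi_1^*\eta+\pi_{-1}^*\eta=(\zeta+\zeta^{-1})\,\pi_0^*\eta .
$$
If $a=0$, then $u_1=\zeta u_0$, so $\pi_1^*\eta=\zeta\,\pi_0^*\eta$. Both claims now follow from Lemma \ref{lem:corr}.
\qed

\section{Moduli and Picard numbers}

It remains to check that the parameters in \S\ref{ss:normal} are true moduli, and to count the evident algebraic classes.

\subsection{Lemma}
\label{lem:eff}
The six families over $B$ are effective.

\subsection{Proof}
Write the equation of $X_b$ as $y^2=R_b(x,t)$. The polynomial $R_b$ determines $b$.
Fix a K3 surface $X$. To an isomorphism $X\cong X_b$ we attach the following data on $X$.
\begin{itemize}
\item For $n=5$: the line bundle defining the double cover of $\PP^2$, and the line at infinity.
This line meets the smooth branch sextic in a single point, so it is one of the finitely many inflectional tangents.
\item For $n\neq5$: the classes of a fibre and of the zero section, and the singular fibre $t=\infty$.
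\item For $n=8,12$, in addition: the singular fibre $t=0$, and the points with $x=0$ on the geometric generic fibre.
These points have order $2$ and $3$ respectively.
\end{itemize}
As $\mathrm{Pic}(X)$ is countable, there are only countably many possible data.
So it suffices to show that, given $X\cong X_b$, only finitely many $b'$ admit an isomorphism $X\cong X_{b'}$ with the same data.

For such a $b'$ we have $R_{b'}(x',t')=\kappa R_b(x,t)$, where
$$
(x',t')=\begin{cases}
(\lambda x+\mu,\;\nu t+\ell(x))& n=5,\\
(\lambda x+\ell(t),\;\nu t+\mu)& n\neq5,
\end{cases}
$$
with $\kappa,\lambda,\nu\in\CC^\times$, $\mu\in\CC$ and a polynomial $\ell$.
Indeed, for $n=5$ the change of coordinates is affine linear and preserves the leading form $x^6$ up to a factor.
For $n\neq5$ it relates two minimal Weierstrass equations over $\CC[t]$.

We claim that $\ell=\mu=0$. For even $n$ this is forced by the additional data.
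For $n=5$, compare the coefficients of $t^4$ and then of $x^5$, which vanish in $R_b$ and $R_{b'}$.
For $n=7,9,11$, do the same with $x^2$ and then $t^{n-1}$.

Finally, the following monomials have coefficient $1$ in both $R_b$ and $R_{b'}$:
$$
\begin{array}{c|c|c|c}
n=5&n=7&n=9,\,11&n=8\\ \hline
x^6,\ t^5,\ 1&x^3,\ xt^7,\ 1&x^3,\ t^n,\ 1&x^3,\ xt^7,\ xt
\end{array}
$$
This leaves finitely many $(\kappa,\lambda,\nu)$. For $n=12$, the polynomial $R_b(0,t)=gh^2$ is monic of degree $11$,
and its zeroes of odd order are $0,\pm i$. Hence $\nu=\pm1$ and $\lambda^3=\kappa=\nu^{11}$, with the same conclusion.
\qed

\medskip

Let $\phi$ be Euler's function and put $d_n=(r+1)\phi(n)$. Explicitly,
$$
d_5=d_{11}=20,\qquad d_7=18,\qquad d_8=d_9=d_{12}=12 .
$$

\subsection{Lemma}
\label{lem:rho}
For general $b\in B$ one has $\dim T_b\leq d_n$.

\subsection{Proof}
We have $\dim T_b\leq21$, and $\dim T_b\leq 20$ if $X_b$ is elliptic. By Proposition \ref{prop:RM}, $\dim T_b$ is divisible
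by $[F_n:\QQ]=\phi(n)/2$. This settles $n=5,7,11$.

In the other cases we need $\rho\geq10$. The Shioda--Tate formula \cite[Ch.\ 6]{SS} says that $\rho-2$ is the
Mordell--Weil rank plus the number of fibre components missing the zero section.

For $n=8$, the model \eqref{eq:8} has a node with $x=y=0$ over each of the eight zeroes of $2a^2+f$, viewed as a binary octic.
For $n=12$, the model \eqref{eq:12} has an $A_2$-singularity with $x=y=0$ over each of the four zeroes of $h$.
Either way the resolution gives eight such components.

For $n=9$, the surface $X_b$ is the base change by $z=p_{3,a}(t)$ of the rational elliptic surface
$y^2=x^3+c_1x+1+p_{3,a^3}(z)$. Both surfaces have a fibre of type $\mathrm I_0^*$ at infinity, which contributes four components.
The rational surface has no other reducible fibre, since its discriminant $4c_1^3+27(1+p_{3,a^3}(z))^2$
has simple zeroes for general $c_1$. Its Picard number is $10$, so its Mordell--Weil rank is $4$.
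The rank cannot drop under base change, so $\rho(X_b)\geq2+4+4$.
\qed

\subsection{Proof of Theorem \ref{thm}}
By Lemma \ref{lem:eff}, the families over $B$ and $B_0$ are effective, with $k$ and $r$ moduli.
Let $b\in B$ and $b_0\in B_0$ be very general.
Since $\QQ(\zeta_n)\subset E_{b_0}$, Lemmas \ref{lem:dim} and \ref{lem:rho} give
$$
d_n\,\leq\,(r+1)\,[E_{b_0}:\QQ]\,\leq\,\dim T_{b_0}\,\leq\,\dim T_b\,\leq\,d_n .
$$
Thus $\rho(X_b)=22-d_n$, which is the stated value. Now Lemma \ref{lem:dim} for $B$ reads
$$
(k+1)\,[E_b:\QQ]\,\leq\,(r+1)\,\phi(n).
$$
As $k>r$, it follows that $[E_b:\QQ]<\phi(n)=2\,[F_n:\QQ]$. Since $F_n\subset E_b$, we conclude that $E_b=F_n$.
\qed

\subsection{Remark}
Equality holds throughout the first chain. So the very general member of each subfamily $a=0$ has the same Picard number
as that of the whole family, and its endomorphism field is exactly $\QQ(\zeta_n)$.

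\end{document}
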